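\documentclass{amsart}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\begin{document}

\title{The hoop inequality for collapsing null shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a spacelike cross-section of a convex shell of null dust collapsing in four-dimensional Minkowski space, and let $M$ be the mass for which $S$ is marginally trapped. We prove Gibbons' sharp form of Thorne's hoop conjecture in this setting,
\[
\beta(S)\le 4\pi M,
\]
where the Birkhoff invariant $\beta(S)$ is the least length of a hoop that can be slipped over $S$. The previous argument covered only cross-sections lying in a hyperplane of constant time. We show that $S$ is the image, under a map which does not increase lengths, of a convex surface in $\mathbb{R}^3$ whose total mean curvature is at most $16\pi M$, up to an arbitrarily small error. This also gives the sharp bound $8M$ for the intrinsic diameter of $S$.
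\end{abstract}

\subjclass[2020]{Primary: 53C50, 83C57, 53C45, 52A40, 35J62}
\keywords{Hoop conjecture, Birkhoff invariant, null shell, total mean curvature}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^3$ be a bounded convex domain with $C^\infty$ boundary, outer unit normal $\nu$ and shape operator $A=\dd\nu\ge 0$. For a smooth function $\tau:\partial\Omega\to\RR$ with $I+\tau A>0$ consider the spacelike sphere
\[
S:=\big\{\big(-\tau(y),\,y+\tau(y)\nu(y)\big):\ y\in\partial\Omega\big\}
\]
in the Minkowski space $(\RR\times\RR^3,-\dd t^2+\dd x^2)$. It is a general cross-section of the null hypersurface swept out by $\partial\Omega$ when it moves inwards at the speed of light. We identify $S$ with $\partial\Omega$ carrying the induced metric $g(v,v)=|(I+\tau A)v|^2$, and we put
\[
M(S):=\frac{1}{16\pi}\int_S \theta\,\big(1+|\dd\tau|_g^2\big)\,\dd s,
\qquad \theta:=\tr\big(A(I+\tau A)^{-1}\big),
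\]
with $\dd s$ denoting the area element. The \emph{Birkhoff invariant} of $S$ is
\[
\beta(S):=\inf_f\ \sup_{z\in\RR}\ \mathrm{length}_g\, f^{-1}(z),
\]
where $f$ runs over the smooth functions on $S$ having exactly two critical points. By an \emph{ovaloid} we mean a smooth closed convex surface in $\RR^3$ with positive Gauss curvature, and $H$ will stand for the sum of its principal curvatures. Our main result is as follows.

\begin{theorem}\label{thm1}
For all $\Omega$ and $\tau$ as above one has
\begin{equation}\label{hoop}
\beta(S)\le 4\pi M(S).
\end{equation}
If $A>0$, then equality holds exactly when $\Omega$ is a ball and $\tau$ is constant.

Moreover, for all $\Omega$ and $\tau$ and every $\delta>0$ there are an ovaloid $\Sigma$ and a diffeomorphism $\Sigma\to S$ which does not increase the lengths of curves, such that
\begin{equation}\label{oval}
\int_\Sigma H\,\dd s\le 16\pi M(S)+\delta.
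\end{equation}
\end{theorem}

The quantity $M(S)$ comes from Penrose's model of gravitational collapse \cite{pen}, see also \cite{gib97,ms}, in which a thin shell of null dust travels along the above hypersurface and the spacetime inside the shell is flat. Let $\theta_+$ be the expansion of $S$ in Minkowski space along the outgoing null normal whose scalar product with $(1,-\nu)$ is $-2$. If $S$ is marginally outer trapped once the shell has passed, then the mass of the shell is $\frac{1}{16\pi}\int_S\theta_+\,\dd s$. The time component of the mean curvature vector of $S$ gives $\theta_+=\theta(1+|\dd\tau|_g^2)-2\Delta_g\tau$, so this mass is $M(S)$.

Thorne's hoop conjecture \cite{thorne} relates the presence of a horizon of mass $M$ to a bound $4\pi M$ on its circumference. Gibbons \cite{gib09} proposed to measure the circumference by $\beta$ and conjectured that $\beta\le 4\pi M$ for apparent horizons. This has been confirmed for many exact solutions \cite{cgp,gib09}, while Mantoulidis and Schoen \cite{mansch} showed that it can fail for general initial data. Collapsing shells were the evidence without symmetry offered in \cite[Sec.~3]{gib09}. The argument there regards the horizon as a convex surface in Euclidean space, which corresponds to constant $\tau$, and then \eqref{hoop} is an inequality of \'Alvarez Paiva \cite{ap}; see also Tod \cite{tod92} for earlier hoop inequalities of this kind and Dibble and Hoisington \cite{dh} for convex hypersurfaces in higher dimensions. For a general distribution of mass on the shell, however, $\tau$ is not constant, and $S$ may have regions of negative curvature. To our knowledge, \eqref{hoop} has remained open for such sections, even when the shell is spherical. The passage from constant to arbitrary $\tau$ was also the difficulty in Penrose's area inequality $|S|\le 16\pi M(S)^2$, which was recently proved by Wan and Wang \cite{ww} after partial results in \cite{bw,ms,tod85}. Inequality \eqref{hoop} is not a consequence of theirs, since there are spheres with $\beta^2>\pi|S|$, see \cite{mansch}.

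We prove Theorem~\ref{thm1} by pushing $S$ outwards along the light rays, which increases all lengths. The motion is concentrated where the curvature is smallest. It first makes the Gauss curvature positive and then brings the surface into a hyperplane of constant time. During the second stage the surface embeds isometrically in $\RR^3$, and the divergence theorem together with the arithmetic-geometric mean inequality compares its total mean curvature with a lower bound for the mass. The use of isometric embeddings is borrowed from the theory of quasi-local mass \cite{ly,mst,wy}; its relevance to hoops was pointed out in \cite[Sec.~5]{gib09} and \cite{otxm}. The motion is produced by the classical penalization of an obstacle problem \cite{ls}, with an exponential penalty as in \cite{berman}. Further consequences of the construction, including a sharp bound for the diameter of $S$, are given in Section~\ref{more}.

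\section{Proof of Theorem~\ref{thm1}}

\subsection{Comparison with an ovaloid}\label{sscomp}

Two known facts about isometric embeddings will be used. First, every smooth metric $g$ of positive Gauss curvature $K_g$ on the sphere is induced by an embedding onto an ovaloid, which is unique up to congruence. This is the solution of Weyl's problem by Nirenberg and Pogorelov combined with Cohn-Vossen's rigidity theorem, see \cite{nir}. Let $A_g$ be the shape operator of this ovaloid, and set
\[
P_g:=(\tr A_g)I-A_g,\qquad W(g):=\int \tr A_g\,\dd s_g.
\]
The operator $P_g$ is self-adjoint and positive with respect to $g$, and $\det P_g=K_g$. Second, if $g$ depends smoothly on a parameter $\lambda$ and keeps positive curvature, then $W(g)$ is differentiable in $\lambda$, and
\begin{equation}\label{varw}
\frac{\dd}{\dd\lambda}W(g)=\frac12\int\tr\big(P_g\,g^{-1}\partial_\lambda g\big)\,\dd s_g,
\end{equation}
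see \cite{mst} and also \cite{wy}.

Assume for the moment that $A>0$. We can then parametrize $\partial\Omega$ by its normal $\xi\in\Sp$, writing $y=y(\xi)$, and $B:=\dd y=A^{-1}$ is a symmetric endomorphism of $T\Sp$. From now on $\nabla$, $\dive$, the scalar product and the area element $\dd\omega$ refer to the round unit sphere. For a smooth function $u$ on $\Sp$ with $B+uI>0$ we write
\[
r:=B+uI,\qquad Y:=r^{-1}\nabla u,\qquad g_u(v,v):=|rv|^2,
\]
and we introduce
\[
\kappa(u):=1-\dive Y,\qquad F(u):=\int_{\Sp}\big(\tr r+rY\cdot Y\big)\,\dd\omega.
\]
For $u=\tau$ the metric $g_u$ is the metric of $S$, and one has $\dd s=\det r\,\dd\omega$, $\theta=\tr r/\det r$ and $|\dd\tau|_g=|Y|$. Hence
\begin{equation}\label{fm}
16\pi M(S)-F(\tau)=\int_{\Sp}\big((\tr r)I-r\big)Y\cdot Y\,\dd\omega\ge 0,
\end{equation}
with equality only for constant $\tau$.

We need the next two lemmas, whose proofs are postponed to the end of the subsection.

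\begin{lemma}\label{lem2}
The Gauss curvature of $g_u$ is equal to $\kappa(u)/\det r$.
\end{lemma}

Fix constants $c>\max\tau$ and $\lambda_0\le 0$ with $\lambda_0<\min\kappa(\tau)$.

\begin{lemma}\label{lem3}
For every $\varepsilon>0$ there is a family of functions $u_\lambda$ on $\Sp$, jointly smooth in $(\lambda,\xi)\in[\lambda_0,1]\times\Sp$, with the following properties:
\begin{itemize}
\item[(a)] $u_{\lambda_0}=\tau$, $u_1=c$, and $\varphi_\lambda:=\partial_\lambda u_\lambda\ge 0$;
\item[(b)] $\kappa(u_\lambda)\ge\lambda$, and the inequality is strict for $\lambda<1$;
\item[(c)] $\displaystyle\int_{\Sp}\big(\kappa(u_\lambda)-\lambda\big)\varphi_\lambda\,\dd\omega\le 4\pi\varepsilon$ for all $\lambda$.
\end{itemize}
\end{lemma}

Take such a family, and abbreviate $\varphi=\varphi_\lambda$ and $\kappa=\kappa(u_\lambda)$. Since $rY\cdot Y=r^{-1}\nabla u\cdot\nabla u$ and $\partial_\lambda r=\varphi I$, the divergence theorem yields
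\[
\frac{\dd}{\dd\lambda}F(u_\lambda)=\int_{\Sp}\big(2\varphi+2Y\cdot\nabla\varphi-\varphi|Y|^2\big)\,\dd\omega
=\int_{\Sp}\big(2\kappa-|Y|^2\big)\varphi\,\dd\omega.
\]
By (a) and (c) this implies
\begin{equation}\label{df}
\frac{\dd}{\dd\lambda}F(u_\lambda)\le 2\lambda\int_{\Sp}\varphi\,\dd\omega+8\pi\varepsilon.
\end{equation}
For $\lambda\le 0$ the first term on the right is non-positive, so that
\begin{equation}\label{stage1}
F(u_0)\le F(\tau)+8\pi|\lambda_0|\varepsilon.
\end{equation}

For $\lambda\in[0,1]$ we have $\kappa>0$ by (b), and Lemma~\ref{lem2} shows that $g:=g_{u_\lambda}$ has positive curvature. Thus \eqref{varw} applies, with $g^{-1}\partial_\lambda g=2\varphi r^{-1}$. Both $P_g$ and $r^{-1}$ are self-adjoint and positive with respect to $g$. Their product therefore has positive eigenvalues, and
\[
\tr(P_g r^{-1})\ge 2\sqrt{\det(P_g r^{-1})}=2\sqrt{\frac{K_g}{\det r}}=\frac{2\sqrt{\kappa}}{\det r}.
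\]
As $\varphi\ge0$ and $\sqrt\kappa\ge\sqrt\lambda\ge\lambda$, we obtain
\begin{equation}\label{dw}
\frac{\dd}{\dd\lambda}W(g_{u_\lambda})\ge 2\int_{\Sp}\sqrt\kappa\,\varphi\,\dd\omega\ge 2\lambda\int_{\Sp}\varphi\,\dd\omega.
\end{equation}
By \eqref{df} and \eqref{dw}, the derivative of $F(u_\lambda)-W(g_{u_\lambda})$ is at most $8\pi\varepsilon$ on $[0,1]$. This difference vanishes at $\lambda=1$. Indeed, $g_c$ is the metric of the ovaloid $\xi\mapsto y(\xi)+c\xi$, whose shape operator is $(B+cI)^{-1}$, and so
\[
W(g_c)=\int_{\Sp}\tr(B+cI)\,\dd\omega=F(c).
\]
It follows that $W(g_{u_0})\le F(u_0)+8\pi\varepsilon$, and \eqref{stage1} gives
\begin{equation}\label{main}
W(g_{u_0})\le F(\tau)+8\pi\big(1+|\lambda_0|\big)\varepsilon.
\end{equation}
Let $\Sigma$ be the ovaloid with the metric $g_{u_0}$. We have $u_0\ge\tau$, hence $(B+u_0I)^2\ge(B+\tau I)^2$, and the identity of $\Sp$ is a diffeomorphism $\Sigma\to S$ which does not increase lengths. The constant $\lambda_0$ is independent of $\varepsilon$, so \eqref{oval} follows from \eqref{fm} and \eqref{main} for small $\varepsilon$.

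It remains to allow $A\ge0$. Place the origin in $\Omega$, let $p$ be the Minkowski functional of $\Omega$, and consider $\Omega_\sigma:=\{x:\,p(x)+\sigma|x|<1\}$. For $\sigma>0$ the Hessian of $p(x)+\sigma|x|$ at $x\ne0$ is positive definite on every plane transversal to $x$, so $\partial\Omega_\sigma$ is an ovaloid. Transfer $\tau$ to $\partial\Omega_\sigma$ by the radial projection. For small $\sigma$ this defines cross-sections $S_\sigma$ whose metrics $g^\sigma$ and masses $M(S_\sigma)$ depend smoothly on $\sigma$, with $S_0=S$. Given $\eta>0$, choose $\sigma>0$ such that $g\le(1+\eta)^2g^\sigma$ and $M(S_\sigma)\le M(S)+\eta$. Take the ovaloid constructed above for $S_\sigma$, with $\eta$ in place of $\delta$, and dilate it by the factor $1+\eta$. The result maps onto $S$ without increasing lengths, and its total mean curvature is at most $(1+\eta)\big(16\pi M(S)+16\pi\eta+\eta\big)$. For small $\eta$ this proves the last assertion of Theorem~\ref{thm1}.

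\begin{proof}[Proof of Lemma~\ref{lem2}]
Let $\omega^1,\omega^2$ be a local orthonormal coframe of the round sphere and $\gamma$ its connection form, so that
\[
\dd\omega^1=\gamma\wedge\omega^2,\qquad \dd\omega^2=-\gamma\wedge\omega^1,\qquad \dd\gamma=-\omega^1\wedge\omega^2.
\]
The forms $b^i:=\sum_jB_{ij}\omega^j$ are the components of the closed $\RR^3$-valued form $\dd y$ in the dual frame. Hence $\dd b^1=\gamma\wedge b^2$ and $\dd b^2=-\gamma\wedge b^1$. The forms $\eta^i:=b^i+u\omega^i=\sum_jr_{ij}\omega^j$ are an orthonormal coframe of $g_u$, and they satisfy
\[
\dd\eta^1=\gamma\wedge\eta^2-(\nabla_2u)\,\omega^1\wedge\omega^2,\qquad
\dd\eta^2=-\gamma\wedge\eta^1+(\nabla_1u)\,\omega^1\wedge\omega^2.
\]
Put $\zeta:=Y_1\omega^2-Y_2\omega^1$. From $rY=\nabla u$ we get $\zeta\wedge\eta^i=-(\nabla_iu)\,\omega^1\wedge\omega^2$, so the preceding equations say that $\gamma+\zeta$ is the connection form of $\eta^1,\eta^2$. Consequently,
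\[
K_{g_u}\,\eta^1\wedge\eta^2=-\dd(\gamma+\zeta)=(1-\dive Y)\,\omega^1\wedge\omega^2,
\]
while $\eta^1\wedge\eta^2=(\det r)\,\omega^1\wedge\omega^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Informally, $u_\lambda$ should be the least function above $\tau$ with $\kappa\ge\lambda$; such a function would move only where $\kappa=\lambda$. To obtain a smooth family we work instead with the penalized equation
\begin{equation}\label{pde}
\kappa(u)=\lambda+a\big(e^{(c-u)/\varepsilon}-1\big),\qquad
a:=\frac{\kappa(\tau)-\lambda_0}{e^{(c-\tau)/\varepsilon}-1},
\end{equation}
in the class of functions with $B+uI>0$. The coefficient $a$ is smooth and positive, and it is chosen so that $u=\tau$ is a solution for $\lambda=\lambda_0$. By Schauder theory every $C^{2,\alpha}$ solution is smooth.

\emph{Pointwise bounds.} Let $u$ be a solution with $\lambda\le1$. At a maximum point of $u$ we have $\nabla u=0$ and $\dive Y=\tr(r^{-1}\nabla^2u)\le0$. Thus $a(e^{(c-u)/\varepsilon}-1)\ge1-\lambda$ at that point. It follows that $u\le c$ everywhere, and that $u<c$ if $\lambda<1$. Inserting this into \eqref{pde} we get (b). If $\lambda=1$, then the non-negative function $a(e^{(c-u)/\varepsilon}-1)=-\dive Y$ has zero integral, and therefore $u=c$.

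\emph{Linearization.} The derivative of $u\mapsto\kappa(u)-a(e^{(c-u)/\varepsilon}-1)$ at a solution is the elliptic operator
\[
L\varphi=-\dive\big(r^{-1}\nabla\varphi-\varphi\,r^{-1}Y\big)+V\varphi,\qquad
V:=\varepsilon^{-1}a\,e^{(c-u)/\varepsilon}>0.
\]
Its formal adjoint is
\[
L^*\psi=-\dive(r^{-1}\nabla\psi)-r^{-1}Y\cdot\nabla\psi+V\psi.
\]
By looking at a minimum point of $\psi$ one sees that $L^*\psi\ge0$ implies $\psi\ge0$. In particular, $L^*$ is injective. Both operators have index zero, so both are isomorphisms $C^{j+2,\alpha}(\Sp)\to C^{j,\alpha}(\Sp)$ for all $j\ge0$ and $\alpha\in(0,1)$. By the implicit function theorem in these spaces, each solution lies on a locally unique smooth branch $\lambda\mapsto u_\lambda$, and $\varphi=\partial_\lambda u_\lambda$ satisfies $L\varphi=1$.

For a smooth $f\ge0$ let $\psi\ge0$ solve $L^*\psi=f$. Then
\[
\int_{\Sp}\varphi f\,\dd\omega=\int_{\Sp}(L\varphi)\psi\,\dd\omega=\int_{\Sp}\psi\,\dd\omega\ge0,
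\]
which shows that $\varphi\ge0$. Integration of $L\varphi=1$ gives $\int_{\Sp}V\varphi\,\dd\omega=4\pi$. As $\kappa(u_\lambda)-\lambda=\varepsilon V-a\le\varepsilon V$, we obtain (c).

\emph{Continuation.} Suppose that the branch starting from $\tau$ has been constructed on $[\lambda_0,\lambda_*)$ with $\lambda_*\le1$. It is non-decreasing in $\lambda$, and $\tau\le u_\lambda\le c$. Hence the operators $r^{-1}$ are uniformly bounded and uniformly positive, and by \eqref{pde} the functions $\dive(r^{-1}\nabla u_\lambda)$ are uniformly bounded. (The bounds depend on $\varepsilon$, which is fixed.) The De Giorgi--Nash estimate \cite[Thm.~8.24]{gt} bounds $u_\lambda$, and hence $r^{-1}$, in some $C^{0,\alpha}$. Then \cite[Thm.~8.32]{gt} bounds $u_\lambda$ in $C^{1,\alpha}$, and Schauder estimates \cite[Ch.~6]{gt} bound all higher derivatives. Being monotone, the family converges in $C^\infty$ to a solution as $\lambda\uparrow\lambda_*$, and the implicit function theorem continues the branch smoothly through $\lambda_*$. So the branch exists on $[\lambda_0,1]$. We have already seen that it ends at $u_1=c$, which completes the proof of (a).
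\end{proof}

\subsection{Construction of the hoops}\label{sshoop}

On an ovaloid one can use plane sections as hoops. This step is due to \'Alvarez Paiva \cite{ap}, see also \cite{gib09,tod92}; we include it because it is needed for the equality case. Let $\Sigma$ be an ovaloid with support function $h$. For $e\in\Sp$ let $C(e)$ be the perimeter of its orthogonal projection onto $e^\perp$. By Cauchy's formula, $C(e)$ is the integral of $h$ over the great circle $\Sp\cap e^\perp$. Averaging over $e$ and using Minkowski's formula
\begin{equation}\label{mink}
\int_\Sigma H\,\dd s=2\int_{\Sp}h\,\dd\omega,
\end{equation}
see \cite{schn} for both, we find that the mean value of $C$ is $\frac14\int_\Sigma H\,\dd s$. The function $x\mapsto x\cdot e$ has exactly two critical points on $\Sigma$. Each of its level curves projects isometrically onto a convex curve contained in the projection of $\Sigma$, and so has length at most $C(e)$. Therefore,
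\begin{equation}\label{paiva}
\beta(\Sigma)\le\min_{e\in\Sp}C(e)\le\frac14\int_\Sigma H\,\dd s.
\end{equation}
For the ovaloids of subsection~\ref{sscomp} we have $\beta(S)\le\beta(\Sigma)$. Combining \eqref{oval} with \eqref{paiva} and letting $\delta$ tend to $0$ we arrive at \eqref{hoop}.

Suppose now that $A>0$ and that equality holds in \eqref{hoop}. Using \eqref{main} instead of \eqref{oval} we get $4\beta(S)\le F(\tau)$, so $\tau$ is constant by \eqref{fm}. Thus $S$ is itself an ovaloid, parametrized by $x(\xi)=y(\xi)+\tau\xi$, and both inequalities in \eqref{paiva} are equalities for it. Then $C(e)=\beta(S)$ for every $e$, and the longest section orthogonal to $e$ has length $C(e)$. The perimeter of planar convex bodies is strictly monotone under inclusion, so this section projects onto the boundary of the projection of $S$. By strict convexity it consists of the points $x(\xi)$ with $\xi\perp e$. In other words, $x(\xi)\cdot e$ is constant on $\Sp\cap e^\perp$. Differentiation along this circle gives $rv\cdot e=0$ for every orthonormal basis $v,e$ of every tangent plane of $\Sp$. Hence $S$ is totally umbilic, so it is a round sphere and $\Omega$ is a ball.

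Conversely, let $\Omega$ be a ball and $\tau$ be constant. Then $S$ is a round sphere of some radius $R$, and $M(S)=R/2$. Every function with two critical points has a level curve bisecting the area of $S$, and the isoperimetric inequality shows that its length is at least $2\pi R=4\pi M(S)$. This completes the proof of Theorem~\ref{thm1}.

\section{More on the size of the horizon}\label{more}

The invariant $\beta$ measures the horizon in the most favorable direction, whereas Thorne's formulation asks for a hoop in every direction. The ovaloid $\Sigma$ controls such hoops too, with a larger constant. For constant $\tau$, the bound $16M$ below goes back to the work of Tod \cite{tod92} on the circumferences of convex bodies.

\begin{prop}\label{prop4}
For every $\delta>0$, any three points of $S$ lie on a smooth simple closed curve in $S$ of length at most $16M(S)+\delta$.
\end{prop}

\begin{proof}
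We may assume that the points are distinct. Take $\Sigma$ as in Theorem~\ref{thm1}. The three corresponding points of $\Sigma$ lie in a plane which meets $\Sigma$ transversally. Let $D$ be the convex hull of this section, $\ell$ its perimeter, and $h_D\le h$ its support function in $\RR^3$. Use spherical coordinates whose equator is parallel to $D$, with latitude $\vartheta$. Cauchy's formula and \eqref{mink} give
\[
\frac{\pi\ell}{2}=\ell\int_{-\pi/2}^{\pi/2}\cos^2\vartheta\,\dd\vartheta=\int_{\Sp}h_D\,\dd\omega\le\frac12\int_\Sigma H\,\dd s.
\]
By \eqref{oval} we have $\ell\le16M(S)+\delta/\pi$, and the image of the section in $S$ is the required curve.
\end{proof}

\begin{corol}\label{corol5}
The intrinsic diameter of $S$ satisfies $\diam S\le 8M(S)$. Neither this constant nor the constant $16$ in Proposition~\ref{prop4} can be lowered.
\end{corol}

\begin{proof}
Two points on a closed curve are joined by an arc of at most half its length, which gives the inequality. For the optimality take $\tau=0$ and let $\Omega$ run through ellipsoids shrinking to a segment of length $d$. By \eqref{mink} one has $16\pi M(S)\to2\pi d$, whereas $\liminf\diam S\ge d$.
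\end{proof}

When $S$ has positive curvature, it can serve as its own comparison surface.

\begin{prop}\label{prop6}
If the metric $g$ of $S$ has positive Gauss curvature, then the total mean curvature of its isometric embedding in $\RR^3$ satisfies $W(g)\le16\pi M(S)$.
\end{prop}

\begin{proof}
Let $A>0$. By Lemma~\ref{lem2} we have $\kappa(\tau)>0$, so one may take $\lambda_0=0$ in subsection~\ref{sscomp}. Then $u_0=\tau$, and the claim follows from \eqref{fm} and \eqref{main} as $\varepsilon\to0$. For $A\ge0$ apply this to the cross-sections $S_\sigma$. Their metrics have positive curvature for small $\sigma$ and depend smoothly on $\sigma$, so $W(g^\sigma)\to W(g)$ as $\sigma\to0$.
\end{proof}

The mean curvature vector of a marginally trapped surface is null, so the expression for its Liu--Yau mass \cite{ly} reduces to $W(g)/8\pi$. Proposition~\ref{prop6} thus bounds this quasi-local mass by twice the mass of the shell, and the bound is attained in spherically symmetric collapse. Finally, $|S|\le|\Sigma|$, so \eqref{oval} and Minkowski's inequality $16\pi|\Sigma|\le(\int_\Sigma H\,\dd s)^2$ recover the four-dimensional case $|S|\le16\pi M(S)^2$ of the theorem of Wan and Wang \cite{ww}.

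\begin{thebibliography}{99}

\bibitem{ap} J.~C. \'Alvarez Paiva: \emph{Total mean curvature and closed geodesics.} Bull. Belg. Math. Soc. Simon Stevin \textbf{4} (1997) 373--377.

\bibitem{berman} R.~J. Berman: \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit.} Math. Z. \textbf{291} (2019) 365--394.

\bibitem{bw} S. Brendle, M.-T. Wang: \emph{A Gibbons--Penrose inequality for surfaces in Schwarzschild spacetime.} Comm. Math. Phys. \textbf{330} (2014) 33--43.

\bibitem{cgp} M. Cveti\v{c}, G.~W. Gibbons, C.~N. Pope: \emph{More about Birkhoff's invariant and Thorne's hoop conjecture for horizons.} Class. Quantum Grav. \textbf{28} (2011) 195001.

\bibitem{dh} J. Dibble, J.~A. Hoisington: \emph{Mean curvature and closed geodesics in convex hypersurfaces.} Preprint arXiv:2606.04112.

\bibitem{gib97} G.~W. Gibbons: \emph{Collapsing shells and the isoperimetric inequality for black holes.} Class. Quantum Grav. \textbf{14} (1997) 2905--2915.

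\bibitem{gib09} G.~W. Gibbons: \emph{Birkhoff's invariant and Thorne's hoop conjecture.} Preprint arXiv:0903.1580.

\bibitem{gt} D. Gilbarg, N.~S. Trudinger: \emph{Elliptic partial differential equations of second order.} 2nd edition, Springer, 1983.

\bibitem{ls} H. Lewy, G. Stampacchia: \emph{On the regularity of the solution of a variational inequality.} Comm. Pure Appl. Math. \textbf{22} (1969) 153--188.

\bibitem{ly} C.-C.~M. Liu, S.-T. Yau: \emph{Positivity of quasilocal mass.} Phys. Rev. Lett. \textbf{90} (2003) 231102.

\bibitem{mansch} C. Mantoulidis, R. Schoen: \emph{On the Bartnik mass of apparent horizons.} Class. Quantum Grav. \textbf{32} (2015) 205002.

\bibitem{ms} M. Mars, A. Soria: \emph{On the Penrose inequality for dust null shells in the Minkowski spacetime of arbitrary dimension.} Class. Quantum Grav. \textbf{29} (2012) 135005.

\bibitem{mst} P. Miao, Y. Shi, L.-F. Tam: \emph{On geometric problems related to Brown--York and Liu--Yau quasilocal mass.} Comm. Math. Phys. \textbf{298} (2010) 437--459.

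\bibitem{nir} L. Nirenberg: \emph{The Weyl and Minkowski problems in differential geometry in the large.} Comm. Pure Appl. Math. \textbf{6} (1953) 337--394.

\bibitem{otxm} N. \'O Murchadha, R.-S. Tung, N. Xie, E. Malec: \emph{Brown--York mass and the Thorne hoop conjecture.} Phys. Rev. Lett. \textbf{104} (2010) 041101.

\bibitem{pen} R. Penrose: \emph{Naked singularities.} Ann. New York Acad. Sci. \textbf{224} (1973) 125--134.

\bibitem{schn} R. Schneider: \emph{Convex bodies: the Brunn--Minkowski theory.} 2nd edition, Cambridge University Press, 2014.

\bibitem{thorne} K.~S. Thorne: \emph{Nonspherical gravitational collapse: a short review.} In J. Klauder (ed.): Magic without magic. Freeman, San Francisco, 1972.

\bibitem{tod85} K.~P. Tod: \emph{Penrose's quasi-local mass and the isoperimetric inequality for static black holes.} Class. Quantum Grav. \textbf{2} (1985) L65--L68.

\bibitem{tod92} K.~P. Tod: \emph{The hoop conjecture and the Gibbons--Penrose construction of trapped surfaces.} Class. Quantum Grav. \textbf{9} (1992) 1581--1591.

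\bibitem{ww} J. Wan, Y. Wang: \emph{The Gibbons--Penrose inequality in Minkowski spacetime.} Preprint arXiv:2611.08609.

\bibitem{wy} M.-T. Wang, S.-T. Yau: \emph{Isometric embeddings into the Minkowski space and new quasi-local mass.} Comm. Math. Phys. \textbf{288} (2009) 919--942.

\end{thebibliography}

\end{document}
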